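# A short proof of the generic spectral gap for positively expansive maps, and a counterexample in class $C^1$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $M$ be a closed connected Riemannian manifold. Let $f:M\to M$ be a positively expansive $C^r$ local diffeomorphism, where $r\ge1$ is an integer. Assume that $f$ has a repelling periodic point: $f^k(p)=p$ and $\|Df^k(p)^{-1}\|<1$. Let $d$ be the number of preimages of a point, and put
$$\mathcal L_\phi g(x)=\sum_{f(y)=x}e^{\phi(y)}g(y).$$
We say that $\phi\in C^r(M,\mathbb R)$ *has a gap* if the spectrum of $\mathcal L_\phi$ on $C^r(M,\mathbb C)$ consists of a simple positive eigenvalue and a subset of a strictly smaller disc.

**Previous results.** Density of the gap property was proved for intermittent circle maps by Kloeckner [K], and for transitive non-invertible local diffeomorphisms of the circle by Bomfim and Fernandes [BF]. In arbitrary dimension, Theorem A of Bomfim and Carneiro [BC] asserts that there is an open dense set $\mathcal H\subset C(M,\mathbb R)$ such that, for $\phi\in\mathcal H\cap C^r$:

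- **(A1)** $\phi$ has a gap;
- **(A2)** $t\phi$ has a gap for all large $|t|$;
- **(A3)** $t\phi$ has a gap for all $t$ in a neighbourhood of $0$.

Theirs is the only argument I know. It uses conjugacy to an expanding map, Pesin theory, the estimates of [CL], entropy density, entropy-constrained ergodic optimization, and strict convexity of pressure.

**What is new.** Put
$$c_n(y)=\|Df^n(y)^{-1}\|,\qquad a_n=\max_M c_n,$$
and consider two conditions on $f$:

- **(E)** $\lim\frac1n\log a_n\le0$.
- **(Z)** For some $n$, we have $\sum_{f^n(y)=x}c_n(y)^r<d^n$ for all $x$.

**Theorem 1.**

(a) *If $r\ge2$, then* (E) *holds.*

(b) *Assume* (E). *For every $\tau>0$ there is an open dense set $\mathcal H_\tau\subset C(M,\mathbb R)$ such that $t\phi$ has a gap whenever $\phi\in\mathcal H_\tau\cap C^r$ and $|t|\ge\tau$. Taking $\tau=1$ gives* (A1) *and* (A2).

(c) *Assume* (E) *and* (Z). *Then one open dense set works for all $t\in\mathbb R$.*

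The proof (§§2–3) uses no invariant measures. Beyond textbook analysis it quotes only Hennion's quasi-compactness theorem. A single explicit perturbation handles all $t\ge\tau$ at once.

The two conditions are exactly what Theorem A requires.

**Theorem 2.** (A1) *implies* (E), *and* (A3) *implies* (Z). *Hence the conclusion of Theorem A holds for $f$ if and only if* (E) *and* (Z) *hold.*

Theorem A cannot be proved as stated, because it is false for $r=1$.

**Theorem 3.** *There is a positively expansive $C^1$ local diffeomorphism of $\mathbb T^3$, with a repelling fixed point, for which no $\phi\in C^1$ with $\sup|\phi|\le1$ has a gap. Both* (A1) *and* (A3) *fail for this map.*

The faulty step in [BC] is the use, in its §4.1, of Pesin's stable manifold theorem for $C^1$ maps.

**What is not proved.** For $r\ge2$, (A1) and (A2) are proved here unconditionally, but (A3) is proved only under its necessary condition (Z). I verify (Z) in §4 for all circle maps, for all maps with $\|Df^{-1}\|\le1$, and for the model classes TM1–TM3 of [BC]. I do not know whether (Z) always holds when $r\ge2$.

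The argument in [BC, §4.4] does not settle this. It needs certain periodic orbits to form a positive proportion of all periodic orbits. But, for a map of degree $d$, it constructs at most $d^k$ points of period at least $(1+c)k$, with $c>0$ fixed. This is an exponentially small proportion.

## 2. Three lemmas

Scale the metric so that $\operatorname{diam}M\le1$. Write $\|\cdot\|$ for the supremum norm and $S_n\phi=\sum_{j<n}\phi\circ f^j$. For continuous $\phi$ define
$$P(\phi)=\lim\tfrac1n\log\|\mathcal L_\phi^n1\|,\qquad Q(\phi)=\lim\tfrac1n\log\|\mathcal L_\phi^n(c_n^r)\|.$$
Since $c_{n+m}\le c_n\cdot c_m\circ f^n$, both sequences of norms are submultiplicative. So the limits exist and are infima. Both $P$ and $Q$ are $1$-Lipschitz, and (Z) says that $Q(0)<P(0)=\log d$.

The first lemma is classical.

**Lemma 1.** *Let $\Delta_n$ be the supremum of the diameters of the $f^n$-lifts of paths of length at most $1$. Then $\Delta_n\to0$, and every fibre $f^{-n}(x)$ is $\Delta_n$-dense. For each continuous $\phi$ there is a nondecreasing sequence $V_n=o(n)$ with*
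$$\min_M\mathcal L^n_{t\phi}1\ge e^{nP(t\phi)-tV_n}\qquad(t\ge0).\tag{1}$$

*Proof.* Fix $\varepsilon>0$ below the expansivity constant. By compactness, for each $\eta>0$ there is $n(\eta)$ such that two points whose orbits stay within $\varepsilon$ up to time $n(\eta)$ are less than $\eta$ apart.

Take a path so short that its lifts of order at most $n(\varepsilon/2)$ have diameter at most $\varepsilon$. Then all its lifts do. Indeed, by induction on the order, no two points of a later lift are at a distance in $[\varepsilon/2,\varepsilon]$, and the lift is connected. Hence its lifts of order at least $n(\eta)$ have diameter at most $\eta$. Every path of length at most $1$ splits into a bounded number of such short paths, so $\Delta_n\to0$.

To get density, join $f^n(z)$ to $x$ and lift the path starting from $z$.

Finally, lifting a shortest path from $x$ to $x'$ matches $f^{-n}(x)$ with $f^{-n}(x')$. At matched points, $S_n\phi$ differs by at most $V_n=\sum_{j=1}^n\omega(\Delta_j)$, where $\omega$ is the modulus of continuity of $\phi$. Since $\max\mathcal L^n_{t\phi}1\ge e^{nP(t\phi)}$, this gives (1). ∎

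The next lemma replaces Pesin theory by Taylor's formula. It is Theorem 1(a).

**Lemma 2.** *If $r\ge2$, then* (E) *holds.*

*Proof.* Suppose that $\lambda=\lim\frac1n\log a_n>0$, and put $\beta=2\lambda/3$. Since $a_ne^{-\beta n}\to\infty$, there are infinitely many $n$ such that
$$a_j\le a_ne^{-\beta(n-j)}\qquad(0\le j\le n).$$
For such $n$, choose a unit-speed geodesic $\sigma_0:[0,1]\to M$ with an $f^n$-lift $\sigma_n$ of initial speed $a_n$. The curve $\sigma_j=f^{n-j}\circ\sigma_n$ has speed at most $a_j$. So the covariant accelerations satisfy $\ddot\sigma_{j-1}=Df\,\ddot\sigma_j+O(a_j^2)$. As $\ddot\sigma_0=0$,
$$|\ddot\sigma_n|\le C\sum_{j=1}^na_{n-j+1}a_j^2\le Ca_n^2\sum_{k\ge0}a_{k+1}e^{-2\beta k}=C'a_n^2.$$
The series converges because $2\beta>\lambda$.

Thus $s\mapsto\sigma_n(s/a_n)$, $0\le s\le1$, has initial speed $1$ and acceleration at most $C'$. By Taylor's formula in a finite atlas, its diameter is bounded below independently of $n$. This contradicts $\Delta_n\to0$. ∎

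We use Hennion's theorem [H] in the following form. Let $T$ be a bounded operator on a Banach space whose unit ball is totally bounded for a weaker norm $|\cdot|$. If $\|T^ng\|\le R_n\|g\|+C_n|g|$ for all $n$ and $g$, then the spectrum of $T$ outside the closed disc of radius $\liminf R_n^{1/n}$ consists of isolated eigenvalues of finite algebraic multiplicity.

**Lemma 3.** *If $\phi\in C^r$ and $Q(\phi)<P(\phi)$, then $\phi$ has a gap.*

*Proof.* This is the standard Lasota–Yorke and Perron–Frobenius argument. Add a constant so that $P(\phi)=0$, and write $\mathcal L=\mathcal L_\phi$. By the chain rule,
$$\nabla^r(\mathcal L^ng)(x)=\sum_{f^n(y)=x}e^{S_n\phi(y)}\,\nabla^rg(y)\circ\big(Df^n(y)^{-1}\big)^{\otimes r}+\cdots,\tag{2}$$
where the omitted terms are linear in the $\nabla^jg(y)$ with $j<r$. With $\|g\|_{C^r}=\sum_{j\le r}\|\nabla^jg\|$, we get
$$\|\mathcal L^ng\|_{C^r}\le\|\mathcal L^n(c_n^r)\|\,\|g\|_{C^r}+C_n\|g\|_{C^{r-1}}.$$
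Hennion's theorem applies with radius $e^{Q(\phi)}<1$. Since $P(\phi)=0$, the spectral radius is at least $1$ and every eigenvalue has modulus at most $1$. It remains to examine the eigenvalues of modulus $1$.

Let $\mathcal Lv=zv$ with $|z|=1$ and $v\ne0$. Then $h=|v|$ satisfies $\mathcal Lh\ge h$. By Lemma 1, high powers of $\mathcal L$ make any nonzero continuous nonnegative function strictly positive. If $\mathcal Lh\ne h$, then for large $k$ the function $w=\mathcal L^kh>0$ satisfies $\mathcal Lw\ge(1+\eta)w$ for some $\eta>0$. This contradicts $P(\phi)=0$. Hence $\mathcal Lh=h>0$.

The equality $|\mathcal L^nv|=\mathcal L^n|v|$ forces $v/h$ to be constant on each fibre of $f^n$. These fibres become dense, so $v/h$ is constant and $z=1$. The eigenspace is one-dimensional, because none of its nonzero elements vanishes anywhere. There is no Jordan block, because $\mathcal Lh=h>0$ makes the powers of $\mathcal L$ bounded in the supremum norm. ∎

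## 3. Proof of Theorem 1

Send backward orbits to the repeller for a small fraction of the time. This costs little pressure and, by (E), makes them contract exponentially. A small bonus added to the potential then makes contracting orbits dominate. The idea of mixing in a little of the repeller comes from [BC], where it is applied to measures.

**Proposition 4.** *Assume* (E). *Given $\phi_0\in C(M,\mathbb R)$ and $\delta,\tau>0$, there is a continuous $u:M\to[0,1]$ such that*
$$Q(t\phi)<P(t\phi)\qquad\text{whenever }\ \|\phi-\phi_0-8\delta u\|\le\delta\ \text{ and }\ t\ge\tau.$$

*Proof.* Add a constant so that $\phi_0\ge0$. For $t\ge\tau$ we have $P(t\phi_0)\le Kt$, where $K=\tau^{-1}\log d+\|\phi_0\|$.

*Step 1: blocks.* There are $C,\kappa>0$ such that every $x$ has, for every $m$, an $m$-th preimage $y$ with $c_m(y)\le Ce^{-\kappa m}$. Indeed, by Lemma 1 we can go back a fixed number of steps into a small ball about $p$, and then follow the contracting inverse branch along the orbit of $p$. Fix one such preimage for each $x$ and $m$.

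Choose $\theta\in(0,1)$ with $K\theta<\delta$, and put $\gamma=\kappa\theta/5$. For large $N$ let $m=\lceil\theta N\rceil$. A *block* consists of $N-m$ arbitrary backward steps, followed by the $m$ backward steps just prescribed. Let $Y_k(x)\subset f^{-kN}(x)$ be the set of points reached from $x$ by $k$ blocks.

By (E), for large $N$,
$$c_N(y)\le Ce^{-\kappa m}a_{N-m}\le e^{-4\gamma N}\qquad(y\in Y_1(x)).\tag{3}$$
Also $Km+V_N\le\delta N$ for large $N$. So $\phi_0\ge0$ and (1) give, for all $x$ and all $t\ge\tau$,
$$\sum_{y\in Y_1(x)}e^{tS_N\phi_0(y)}\ge\mathcal L_{t\phi_0}^{N-m}1(x)\ge e^{N(P(t\phi_0)-t\delta)}.\tag{4}$$
Fix such an $N$.

*Step 2: the bonus.* Let $y\in Y_k(x)$ and $0\le j\le kN-L$. The $L$ steps following $f^j(y)$ consist of whole blocks and fewer than $2N$ other steps. By (3), $c_L(f^jy)\le C_Ne^{-4\gamma L}$. Using (E), fix $L$ so large that
$$\psi=\tfrac1L\log c_L$$
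is at most $\gamma$ on $M$, and at most $-3\gamma$ at all these points $f^j(y)$. Put
$$u=\min\Big\{1,\frac{\gamma-\psi}{4\gamma}\Big\}.$$
Then $S_{kN}u\ge kN-L$ on $Y_k(x)$. For $\phi$ and $t$ as in the statement, summing over $Y_k(x)$ and applying (4) $k$ times gives
$$P(t\phi)\ge P(t\phi_0)-t\delta+8t\delta-t\delta=P(t\phi_0)+6t\delta.\tag{5}$$

*Step 3: the estimate of $Q$.* Cut an orbit of length $n$ at the times congruent to $i$ modulo $L$, use submultiplicativity, and average over $i$. This gives
$$\log c_n\le S_n\psi+C_L.\tag{6}$$
Since $\psi\le\gamma-4\gamma u$, we have $c_n\le e^{C_L-\gamma n}$ wherever $S_nu\ge n/2$. Everywhere else, $S_n\phi\le S_n\phi_0+5\delta n$. Therefore
$$\mathcal L^n_{t\phi}(c_n^r)\le e^{rC_L-r\gamma n}\,\mathcal L^n_{t\phi}1+a_n^r\,e^{5t\delta n}\,\mathcal L^n_{t\phi_0}1.$$
By (E) and (5),
$$Q(t\phi)\le\max\{P(t\phi)-r\gamma,\ P(t\phi_0)+5t\delta\}<P(t\phi).\qquad∎$$

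*Proof of Theorem 1(b).* Let $\mathcal U$ be the interior of
$$\{\phi:\ Q(t\phi)<P(t\phi)\text{ for all }t\ge\tau\}.$$
It is dense by Proposition 4. Take $\mathcal H_\tau=\mathcal U\cap(-\mathcal U)$ and apply Lemma 3. ∎

*Proof of Theorem 1(c).* By (Z) and continuity, $Q<P$ on some ball $\|\phi\|<\varepsilon$. The set
$$\bigcup_{\tau>0}\{\phi\in\mathcal H_\tau:\ \tau\|\phi\|<\varepsilon\}$$
is open and dense. For its $C^r$ elements, part (b) covers $|t|\ge\tau$ and Lemma 3 covers $|t|\le\tau$. ∎

This completes the main proof. The rest of the paper concerns its hypotheses.

## 4. The conditions (E) and (Z)

**Proposition 5.** *Both* (E) *and* (Z) *hold in each of the following cases.*

(i) *$M$ is the circle.*

(ii) *Uniformly on $M$, $c_n\le e^{S_n\chi+o(n)}$, where $\chi\le0$ is continuous and not identically zero.*

*Proof.* (i) Here $c_n=e^{S_nJ}$ with $J=-\log|f'|$. By change of variables, $\mathcal L_J^n1$ has Lebesgue mean $1$, so (1) gives $P(J)\le0$. Since $a_n\le\|\mathcal L_J^n1\|$, (E) holds. Since $c_n^r\le a_n^{r-1}c_n$, we get $Q(0)\le0$. Finally $d\ge2$, because the fibres of $f^n$ become dense.

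(ii) Clearly (E) holds and $Q(0)\le P(r\chi)$. For large $n$, every fibre of $f^n$ meets $\{\chi<0\}$. Hence $\|\mathcal L^n_{r\chi}1\|<d^n$, and $P(r\chi)<\log d$. ∎

Case (ii) applies when $\|Df^{-1}\|\le1$. Take $\chi=\frac1k\log c_k$, where $c_k(p)<1$, and use (6).

It also applies to skew products $(x,y)\mapsto(g(x),f_x(y))$ with circle fibres for which
$$e^{\chi(x,y)}:=\max\{\|Dg(x)^{-1}\|,\ |f_x'(y)|^{-1}\}\le1,$$
with strict inequality somewhere. Indeed, the derivative is block triangular, so $c_n\le Cne^{S_n\chi}$. This includes TM1–TM3, with an adapted metric on the base. For all these maps, Theorem 1(c) answers the last question of [BC, §5].

Next comes the converse of Lemma 3. For expanding maps, compare the formula of Gundlach and Latushkin [GL].

**Lemma 6.** *If $\phi\in C^r$ has a gap, then $Q(\phi)<P(\phi)$.*

*Proof.* Normalize $P(\phi)=0$. As in Lemma 3, the leading eigenvalue is $1$ and has an eigenfunction $h>0$. Thus there are a functional $\ell$ and $\vartheta<1$ with
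$$\|\mathcal L^ng-\ell(g)h\|_{C^r}\le C\vartheta^n\|g\|_{C^r}.$$

Fix $x$, $n$ and a unit vector $w\in T_xM$. For $y\in f^{-n}(x)$ let $w_y=Df^n(y)^{-1}w$. In normal coordinates $\xi$ at each such $y$, put
$$g(\xi)=\big\langle\xi,\,w_y/|w_y|\big\rangle^r\,b(\xi/\varepsilon),$$
and let $g=0$ elsewhere. Here $b$ is a fixed bump function equal to $1$ near $0$, and $\varepsilon$ is so small that the supports are disjoint. Then $\|g\|_{C^r}$ is bounded independently of all choices.

Since $\mathcal L^ng(x)=0$, we have $\ell(g)=O(\vartheta^n)$, and so $\|\mathcal L^ng\|_{C^r}=O(\vartheta^n)$. The omitted terms in (2) vanish at $x$. Hence
$$\sum_ye^{S_n\phi(y)}|w_y|^r=O(\vartheta^n).$$
Summing over $w$ in an orthonormal basis gives $Q(\phi)\le\log\vartheta<0$. ∎

*Proof of Theorem 2.* (A3) includes $t=0$, so it implies (Z) by Lemma 6.

Assume (A1). By Lemma 2 we may take $r=1$. By Lemma 6 and continuity, $Q\le P$ on $C(M,\mathbb R)$. For integers $k\ge0$ put $q_k=\lim\frac1n\log\|\mathcal L_0^n(c_n^k)\|$. With $\psi=\frac1L\log c_L$,
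$$q_{k+1}\le Q(k\psi)\le P(k\psi)\le\tfrac1L\log\|\mathcal L_0^L(c_L^k)\|.$$
The first inequality follows from (6). For the last, $e^{kS_n\psi}$ is the geometric mean of the $L$ functions
$$G_i=\prod_{0\le j<n,\ j\equiv i\ (\mathrm{mod}\ L)}c_L^k\circ f^j.$$
It is therefore at most their sum, and $\|\mathcal L_0^nG_i\|\le C\|\mathcal L_0^L(c_L^k)\|^{n/L}$.

Letting $L\to\infty$ gives $q_{k+1}\le q_k$. So $k\lim\frac1n\log a_n\le q_k\le q_0=\log d$ for every $k$, which proves (E). ∎

## 5. Proof of Theorem 3

We deform $z\mapsto3z$ slowly along a path of bounded cocycles whose limit grows exponentially. Bochi [B] used such a path to construct an isolated Lyapunov exponent. Here the path is explicit, and it is realized as a derivative. For other failures of Pesin theory in class $C^1$, see [P, BCS].

**Step 1: matrices.** Let $X_0$ be the traceless diagonal $2\times2$ matrix with first entry $\log(4\cdot10^6)$. For $k\ge1$ let
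$$X_k=\arcsin(2^{-k})\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
For $s\in[0,\infty]$ put $s_k=\min\{1,\max\{0,s-k\}\}$. For $n=2^k(2j+1)$ define matrices in $SL_2(\mathbb R)$ by
$$A_s(n)=\exp\big((-1)^js_kX_k\big),\qquad U_s(n)=A_s(n-1)\cdots A_s(1),$$
with $U_s(1)=I$. The signs form the paperfolding sequence, so $A_s(2^{k+1}-n)=A_s(n)^{-1}$ for $0<n<2^k$. Hence
$$U_s(2^{k+1})=U_s(2^k)^{-1}A_s(2^k)\,U_s(2^k).\tag{7}$$

If $s\le k+1$, then $A_s$ has period $2^{k+2}$, and (7) gives $U_s(2^{k+2}+1)=I$. So $U_s$ has the same period.

If $U\in SL_2(\mathbb R)$ and $R$ is the rotation by $\theta$, the singular value decomposition gives $\|U^{-1}RU\|\ge|\sin\theta|\,\|U\|^2$. By (7), the numbers $b_k=2^{-k-1}\|U_\infty(2^k)\|$ therefore satisfy $b_1=10^6$ and $b_{k+1}\ge b_k^2$. Thus
$$\|U_\infty(2^k)^{-1}\|=\|U_\infty(2^k)\|\ge1000^{2^k}\qquad(k\ge1).\tag{8}$$

**Step 2: the base orbit.** Let $e_n\in\{0,1\}$ be the parity of the $2$-adic valuation of $n$. Put
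$$x_n=\sum_{i\ge0}e_{n+i}3^{-i-1}\in\mathbb T,\qquad\Lambda=\overline{\{x_n:n\ge1\}}.$$
Then $3x_n=x_{n+1}$, and $\Lambda\subset[3^{-4},1/2]$.

Suppose that $n'-n$ has valuation $j$. Choose $0\le i<2^{j+2}$ so that $n+i$ has valuation $j+1$. Then $n'+i$ has valuation $j$, so $\operatorname{dist}(x_{n+i},x_{n'+i})\ge1/6$. Hence $\operatorname{dist}(x_n,x_{n'})$ is bounded below in terms of $j$ alone.

Consequently, any sequence whose period is a power of $2$ extends from the points $x_n$ to a locally constant function near $\Lambda$. For $s\le k+1$ this defines $A_s(x)$ and $U_s(x)$ on a neighbourhood of $\Lambda$ depending only on $k$. Near $\Lambda$ they satisfy $U_s(3x)=A_s(x)U_s(x)$.

**Step 3: slow deformation.** Write $z=(x,v)\in\mathbb T\times\mathbb T^2$. We construct smooth maps $F_k(z)=(3x,f_k(z))$. Each comes with a continuous family of norms $|\cdot|_z$ on $\mathbb R^2$, depending on $k$, such that:

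- **(I)** $|\partial_vf_k(z)w|_{F_k(z)}\ge2|w|_z$ and $\det\partial_vf_k\ge8$ everywhere;
- **(II)** near $\Lambda\times\{0\}$, we have $f_k(z)=3A_k(x)v$ and $|w|_z=|U_k(x)^{-1}w|$.

Start with $F_0(z)=3z$ and the Euclidean norm. Given $F_k$, choose $\Gamma$ so large that the norms
$$\nu_s(x,w)=e^{\Gamma s}|U_{k+s}(x)^{-1}w|\qquad(0\le s\le1)$$
satisfy, near $\Lambda$,
$$0\le\partial_s\log\nu_s\le2\Gamma,\qquad\nu_s(3x,A_{k+s}(x)w)=\nu_s(x,w).\tag{9}$$

Let $\eta=1/n$ be small. Take a smooth $\zeta:\mathbb T\to[0,1]$, equal to $1$ near $\Lambda$, with support close to $\Lambda$ and away from $0$. Put
$$\alpha(x)=\frac1n\sum_{j=1}^n\prod_{i=0}^{j-1}\zeta(3^ix).$$
Then $\alpha=1$ near $\Lambda$, and $\alpha(3x)\ge\alpha(x)-\eta$.

Take a smooth nonincreasing $b:[0,\infty)\to[0,1]$, equal to $1$ near $0$, with $|\rho b'(\rho)|\le\eta$. Its support can be arbitrarily small, because $\int_0^1d\rho/\rho=\infty$. Put $\beta(z)=\alpha(x)b(|v|)$. When the support of $b$ is small enough, $|v|\,\|D\beta\|\le2\eta$.

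On $\operatorname{supp}\beta$ define
$$f_{k+1}(z)=3A_{k+\beta(z)}(x)v,\qquad|w|'_z=\nu_{\beta(z)}(x,w),$$
and change nothing elsewhere. We take the supports so small that $\operatorname{supp}\beta$ and its image under $F_{k+1}$ lie where (II) and (9) hold.

By (9), the new norms dominate the old ones. They agree with them off $\operatorname{supp}\beta$, so (I) persists there. On $\operatorname{supp}\beta$ we have $|f_{k+1}(z)|=O(|v|)$, and the properties of $\alpha$ and $b$ give
$$\partial_vf_{k+1}(z)=3A_{k+\beta(z)}(x)+O(\eta),\qquad\beta(F_{k+1}(z))\ge\beta(z)-O(\eta).$$
The constants do not depend on $\eta$. By (9), the expansion factor is at least $3-O(\eta)$, and the determinant is $9+O(\eta)$. So (I) holds for small $\eta$. Multiplying all the new norms by $e^{-\Gamma}$ gives (II).

Since $\|X_k\|=O(2^{-k})$ and $|v|\,\|D\beta\|\le2$, we have
$$\|F_{k+1}-F_k\|_{C^1}=O(2^{-k}).$$
By shrinking the support of $b$, we can also make $\|F_{k+1}-F_k\|_{C^0}$ as small as we wish.

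**Step 4: the limit.** The $F_k$ converge in $C^1$ to a map $F$. By (I) it is a local diffeomorphism. It has degree $27$, and it fixes $0$ with derivative $3I$.

To make $F$ expansive, lift each $F_k$ to $\mathbb R^3$ as $3\,\mathrm{id}$ plus a periodic map. This lift separates any two distinct points unboundedly. That is clear if their first coordinates differ. Otherwise it follows from (I): the fibre maps are diffeomorphisms of $\mathbb R^2$ whose inverses at least halve lengths, in norms uniformly equivalent to the Euclidean one.

By compactness, all pairs with $1/k\le|z-z'|\le1$ become more than $1$ apart within a bounded time. This property holds on a $C^0$-neighbourhood of $F_k$. Choose the later perturbations so small that $F$ lies in all these neighbourhoods. Then the lift of $F$ takes any two distinct points more than $1$ apart. Since this lift is Lipschitz, two orbits that stay sufficiently close on $\mathbb T^3$ have lifts that stay equally close. So $F$ is positively expansive.

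Finally, the vertical derivative of $F^n$ at $(x_1,0)$ is $3^nU_\infty(n+1)$. By (8), $a_n\ge(1000/3)^n$ for $n=2^k-1$. For $r=1$ and $\|\phi\|\le1$ we obtain
$$Q(\phi)\ge\log(1000/3)-1>\log27+1\ge P(\phi).$$
By Lemma 6, $\phi$ has no gap. Every open dense subset of $C(\mathbb T^3,\mathbb R)$ contains a smooth $\phi$ with $\|\phi\|<1$, so (A1) fails. Since $0$ has no gap, (A3) fails too. ∎
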